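\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Co}{\mathsf C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\large\bf Conformally Covariant Laplacians on Boundaries of\\ Hyperbolic Groups and Self-Similar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-similar sets of finite type and boundaries of hyperbolic groups are both boundaries of hyperbolic graphs with finitely many cone types. Such graphs are known to induce non-local energy forms on their boundaries. We prove that whenever the boundary is linearly connected, it also carries a strongly local regular Dirichlet form with sub-Gaussian heat kernel estimates, for which the local symmetries of the graph act conformally. No reflection symmetry, finite ramification or bound on the dimension is assumed. In particular, there is a conformally covariant Laplacian on the boundary of every one-ended hyperbolic group, and on every connected self-similar set of finite type.
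\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be the attractor of an iterated function system (IFS). Kaimanovich \cite{Ka} noticed, for the Sierpinski gasket, that $K$ is the boundary of a Gromov hyperbolic graph built on the coding tree. Lau and Wang \cite{LW} and Kong, Lau and Wang \cite{KLW} turned this into a general theory. One of its purposes is to construct energy forms on $K$ from conductances on the graph. Random walks on the graph do induce \emph{non-local} forms, both on self-similar sets \cite{KLWo} and on certain boundaries of hyperbolic groups \cite{MT}. A Laplacian corresponds to a \emph{local} form, which one hopes to find at the critical exponent of the non-local ones \cite{KL}. In \cite{KLW} the graph of a weighted IFS is related to a local form, but the existence of that form is a hypothesis.

Existence is the difficult point. The standard constructions use finite ramification \cite{Ki1} or a large supply of symmetries \cite{BB,KZ,Ki2,Mu}. The classical self-similar identity, with constant factors, may have no solution even on a p.c.f.\ set \cite{Pe}; see also \cite{CQ}. On boundaries of groups, local forms are available in special cases, such as rank one lattices and Fuchsian buildings \cite{BP}. We know of no earlier construction for a general hyperbolic group.

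In this paper we solve the existence problem, with self-similarity understood as in conformal geometry. Let $(\E,\F)$ be a strongly local regular Dirichlet form on $L^2(Z,\mu)$, with energy measures $\Gamma(f)$. We call a homeomorphism $g:O\to gO$ between open subsets of $Z$ \emph{conformal} if $f\mapsto f\circ g^{-1}$ maps $\F\cap C_c(O)$ onto $\F\cap C_c(gO)$, and there is a Borel function $J_g>0$ such that
\begin{equation}\label{conf}
\Gamma(f\circ g^{-1})=g_*\big(J_g\,\Gamma(f)\big),\qquad \forall\ f\in\F\cap C_c(O).
\end{equation}
This is how the Dirichlet integral on $\mathbb S^n$ transforms under M\"obius maps, with $J_g=|g'|^{n-2}$. We say that ${\rm HK}(\beta)$ holds for a metric $\theta$ if $\mu$ is doubling and there is a heat kernel with
\[
p_t(\xi,\zeta)\le \frac{C}{\mu(B(\xi,t^{1/\beta}))}\exp\Big(-c\Big(\frac{\theta(\xi,\zeta)^\beta}{t}\Big)^{\frac1{\beta-1}}\Big),
\]
and with $p_t(\xi,\zeta)\ge c/\mu(B(\xi,t^{1/\beta}))$ when $\theta(\xi,\zeta)\le ct^{1/\beta}$. These estimates imply the elliptic and parabolic Harnack inequalities.

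\begin{theorem}\label{thG}
Let $G$ be a one-ended hyperbolic group, and let $\theta$ be the Gromov metric of a Cayley graph of $G$. There are $\beta>1$, a $G$-quasi-invariant measure $\mu$ on $\partial G$, and a strongly local regular Dirichlet form on $L^2(\partial G,\mu)$ such that ${\rm HK}(\beta)$ holds for $\theta$ and every element of $G$ is conformal.
\end{theorem}

One-endedness is necessary. Any other infinite hyperbolic group has disconnected boundary, and this is incompatible with the lower bound in ${\rm HK}(\beta)$ for a local form.

\begin{theorem}\label{thK}
Let $K\subset\mathbb R^d$ be a connected self-similar set of finite type, with more than one point. Then $K$ carries a strongly local regular Dirichlet form that satisfies ${\rm HK}(\beta)$ for a metric quasisymmetric to the Euclidean one, and for which the similarities of the augmented graph are conformal. In particular, each map $S_j$ of the IFS is conformal on $K\setminus S_j^{-1}\big(\bigcup_{i\ne j}S_i(K)\big)$.
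\end{theorem}

The finite type condition is stated in Section \ref{sec:ex}. It permits overlaps, and it holds for all fractal squares and cubes in every dimension. Both theorems come from the following one, whose terms are defined in Section \ref{sec:ft}.

\begin{theorem}\label{thX}
Let $X$ be a hyperbolic graph of finite type whose boundary $Z$ is linearly connected and has more than one point. There are a weight $w:X\to(0,\infty)$, a doubling measure $\mu$ on $Z$, and a strongly local regular Dirichlet form $(\E,\F)$ on $L^2(Z,\mu)$ with the following properties.
\begin{enumerate}
\item[(i)] $\E(f)\asymp\sup_n\sum_{|x|=n}w(x)V_x(f)$, and $\F$ consists of the $f\in L^2$ for which this is finite. Here $V_x(f)$ is the mean square oscillation of $f$ on the shadow of $x$.
\item[(ii)] ${\rm HK}(\beta)$ holds for some $\beta>1$ and some metric quasisymmetric to the Gromov metric.
\item[(iii)] Every symmetry $g$ of $X$ is conformal on each open set near whose points it is defined. Moreover $J_g(\xi)\asymp w(gx)/w(x)$ for vertices $x$ close enough to $\xi$, with constants independent of $g$.
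\end{enumerate}
\end{theorem}

We do not claim that $J_g$ is constant or continuous, nor that the form is unique.

The main work is to find $w$. We need conductances on $X$, almost invariant under the symmetries, for which the cost of cutting an annulus is comparable to the conductance between two points. We construct finitely many kinds of self-similar arcs whose copies connect $Z$, let $w$ grow along these arcs, and let it decay quickly elsewhere. Paths that carry most of the current must then follow an arc from one end to the other. A fixed point argument chooses the growth rates so that all classes of arcs conduct equally well. Finally, the potential of the arc of largest resistance is transplanted to all arcs of its class, and this shows that the largest resistance is small.

Several ingredients are borrowed. Weights were used as free parameters on finitely ramified sets in \cite{HMT}. Our definition of $w$ imitates Fujiwara's counting functions \cite{Fu}, and our use of the modulus follows \cite{BK}. The passage from discrete estimates to a form follows the scheme of \cite{KZ,Ki2,KS}. Exact conformality comes from the argument of Sullivan and Tukia \cite{Tu}. We prove the Poincar\'e inequality and the capacity bound, and obtain the heat kernel estimates from Eriksson-Bique's solution of the resistance conjecture \cite{E}, as Murugan \cite{Mu} does for Sierpinski carpets.

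Section \ref{sec:ft} describes the graphs, Section \ref{sec:arc} the arcs, and Section \ref{sec:w} the conductances. The two main estimates are in Sections \ref{sec:mod} and \ref{sec:res}. Theorem \ref{thX} is proved in Section \ref{sec:df}, and Theorems \ref{thG} and \ref{thK} in Section \ref{sec:ex}. The Appendix states what we use from \cite{E}.

\section{Hyperbolic graphs of finite type}\label{sec:ft}

Let $X$ be a connected $\delta$-hyperbolic graph of bounded degree, with graph distance $d$ and root $o$. Put $|x|=d(o,x)$, $X_n=\{x:|x|=n\}$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. An \emph{ancestor} of $x$ is a vertex on a geodesic from $o$ to $x$. We assume that every vertex is within a bounded distance of a geodesic ray from $o$.

Let $Z=\partial X$ and $\widehat X=X\cup Z$. Fix a Gromov metric $\theta$ on $\widehat X$, so that $\theta(x,y)\asymp\lambda^{(x|y)}$ for $x\ne y$, where $\lambda\in(0,1)$; see \cite{GH}. Balls, diameters and neighborhoods refer to $\theta$, unless $d$ is mentioned. Write
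\[
r_x=\lambda^{|x|},\qquad B_R(x)=B(x,Rr_x)\subset\widehat X .
\]
For distinct vertices,
\begin{equation}\label{basic}
c\,r_x\le\theta(x,y)\le C\lambda^{-d(x,y)}r_x,\qquad \theta(x,Z)\asymp r_x .
\end{equation}
If $y\in X\cap B_R(x)$, then $d(x,y)\le|y|-|x|+C_R$, and geodesics from $o$ to $y$ pass within $d$-distance $C_R$ of $x$. Since the degree is bounded, there is $Q$ with
\begin{equation}\label{count}
\#\big(X_{|x|+n}\cap B_R(x)\big)\le C_R\lambda^{-Qn}.
\end{equation}
Throughout, $Z$ has more than one point and is \emph{linearly connected}: any $\xi,\zeta\in Z$ lie in a connected set of diameter at most $C\theta(\xi,\zeta)$.

The \emph{$A$-cone} of $x$ is $\Co_A(x)=\{y\in X:(x|y)\ge|x|-A\}$.

\begin{definition}\label{deft}
We say that $X$ is of {\rm finite type} if it is equipped with a family of $d$-isometries between subsets of $X$, called {\rm similarities}, such that:
\begin{enumerate}
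\item[(i)] $|gx|-|x|$ is constant on the domain of each similarity $g$;
\item[(ii)] the family contains the identity and is closed under restriction, inversion and composition;
\item[(iii)] two similarities that agree at one vertex agree wherever both are defined;
\item[(iv)] for every $A$ there are finitely many vertices up to $A$-similarity, where an {\rm $A$-similarity at $x$} is a similarity $g$ from $\Co_A(x)$ onto $\Co_A(gx)$.
\end{enumerate}
\end{definition}

In the \emph{group case}, $X$ is a Cayley graph of a group $G$, and the similarities are the restrictions of left translations that satisfy (i). A \emph{symmetry} is an element of $G$ in the group case, and a similarity otherwise. Each symmetry is bi-Lipschitz for $\theta$, so it extends to the closure of its domain. It is \emph{defined near} a compact set $F\subset Z$ if it maps a neighborhood of $F$ in $\widehat X$ onto a neighborhood of $gF$.

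A similarity multiplies $\theta$ by $r_{gx}/r_x$, up to a universal factor. Configurations of vertices within a fixed $d$-distance of a vertex are finite in number up to $A$-similarity. We use this in two ways. A scale invariant estimate that holds for each configuration holds with uniform constants. Also, a choice attached to such configurations can be made on representatives and then transported, without ambiguity by (iii). We call such a choice \emph{local}; it is respected by all $A$-similarities when $A$ is large.

\section{Self-similar arcs}\label{sec:arc}

\begin{proposition}\label{arcs}
There are an integer $m\ge1$ and a family of {\rm pieces}, of finitely many {\rm kinds}, as follows. A piece $e$ has a vertex $x_e$, a nondegenerate arc $\gamma_e\subset Z$, and a list of {\rm children}, which are pieces whose arcs subdivide $\gamma_e$.
\begin{enumerate}
\item[(i)] If $e'$ is a descendant of $e$ of generation $k$, then $|x_{e'}|=|x_e|+mk$. Both $x_{e'}$ and $\gamma_e$ lie in $B_C(x_e)$.
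\item[(ii)] For some $A$, every $A$-similarity at $x_e$ carries $e$, with its descendants, to a piece of the same kind, and any two pieces of one kind are so related. In particular a piece is determined by its kind and its vertex.
\item[(iii)] There are points $p_x\in Z$, $x\in X$, such that $p_x$ is an endpoint of an arc $\gamma_e$ with $d(x,x_e)\le C$. For adjacent $x,y$, the points $p_x,p_y$ are joined by at most $C$ such arcs placed end to end.
\end{enumerate}
\end{proposition}

\begin{proof}
We run the classical construction of an arc by refining chains, with local choices only. Fix $A_0$ so large that the interiors of the sets $\overline{\Co_{A_0}(x)}\subset\widehat X$, $x\in X_n$, all meet $Z$ and cover it. By linear connectivity, for a larger $A_0'$ the set $Z\cap\overline{\Co_{A_0}(x)}$ lies in one component $U_x$ of the interior of $Z\cap\overline{\Co_{A_0'}(x)}$ in $Z$. We call the connected open set $U_x$ a \emph{link}, and denote it by $x$. A \emph{chain} is a sequence $x_1,\dots,x_k$ of links of one level in which $x_i$ meets $x_j$ exactly when $|i-j|\le1$. We color its junctions $(x_i,x_{i+1})$ with $1,2,3$, consecutive junctions having different colors.

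For each ordered pair $x,x'$ of intersecting links of one level, possibly equal, choose locally a point of $U_x\cap U_{x'}$. The chosen points that involve $x$ lie in a continuum in $U_x$. There are finitely many configurations, so for large $m$ all links of level $|x|+m$ that meet this continuum have closure in $U_x$. Choose locally a link $\sigma(x,x')$ of that level containing the point chosen for $(x,x')$.

To refine a chain, put $x_0=x_1$ and $x_{k+1}=x_k$. Choose locally a chain $\omega_i$ from $\sigma(x_{i-1},x_i)$ to $\sigma(x_i,x_{i+1})$, made of links with closure in $U_{x_i}$. Then $\omega_i$ and $\omega_j$ are disjoint for $|i-j|\ge2$. Now treat the junctions in the order of their colors. At the $i$-th junction, let $y$ be the first remaining link of $\omega_i$ that meets a remaining link of $\omega_{i+1}$, and let $y'$ be the last remaining link of $\omega_{i+1}$ that meets $y$. Delete the links of $\omega_i$ after $y$, and those of $\omega_{i+1}$ before $y'$. The link $y$ exists, because no other junction deletes the last link of $\omega_i$ or the first link of $\omega_{i+1}$.

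What remains is a chain. The remaining links of $\omega_i$, of which there is at least one, are the children of $x_i$. Old junctions keep their colors, and the junctions among the children of $x_i$ are colored by a fixed rule, given the old colors on the two sides. The children of a link depend only on the part of the chain within five places of it.

By \eqref{count} there is $\ell$, independent of $m$, such that among any $\ell$ consecutive links of level $n$, two are at distance at least $\lambda^n$. These $\ell$ links have at least $c\lambda^{-m}$ children, which is at least $2\ell$ for large $m$. Define the kind of a link to be the colored part of the chain within $2\ell+10$ places of it, up to $A$-similarity at that link. If $A$ is large and $m>\delta$, the $A$-cone of a child lies in the $A$-cone of its parent. Hence the kind of a link determines the positions and kinds of its children, and so of all its descendants. There are finitely many kinds.

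Each infinite branch of descendants of a link $e$ shrinks to a point. Let $\gamma_e$ be the set of these points. Two branches give the same point exactly when they are equal or consecutive in every generation, that is, when no branch lies strictly between them in the lexicographic order. So $\gamma_e$ is a linearly ordered metric continuum, hence an arc or a point, and it is subdivided by the children. Discard the links for which it is a point. The pieces are the remaining links in all refinements of all two-link chains at levels divisible by $m$, together with their images under $A$-similarities. This gives (i) and (ii).

If $m$ divides $|x|$, let $p_x$ be the common point of the links $x,\sigma x,\sigma^2x,\dots$, where $\sigma x=\sigma(x,x)$. Then $p_x=p_{\sigma x}\in U_x$, and the chain $(x,x')$ produces an arc from $p_x$ to $p_{x'}$, unless these points coincide. For other vertices use the point of a nearest ancestor whose level is divisible by $m$. By linear connectivity, two links of one level at bounded $d$-distance are joined by a sequence of boundedly many intersecting links. Also, every $x$ is at bounded $d$-distance from some $y$ with $p_y\ne p_x$. This gives (iii).
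\end{proof}

In the group case we also call every translate $ge$, $g\in G$, a piece of the same kind as $e$. Its descendants need not move away from $o$ at first. A piece is \emph{upright} if
\[
(x_{e'}|x_{e''})\ge|x_{e'}|-A_1
\]
for each of its descendants $e'$, itself included, and each descendant $e''$ of $e'$. We fix $A_1$ so that the pieces of Proposition \ref{arcs} satisfy this with $A_1-\delta$. For $g\in G$, hyperbolicity shows that
\begin{equation}\label{buse}
|gy|-|y|=|g|-2(g^{-1}|y)\quad\text{oscillates by at most $2\delta$ on sets of small diameter.}
\end{equation}
Hence all sufficiently late descendants of any piece are upright.

Write $r_e=r_{x_e}$. For upright $e$, finiteness up to similarity gives $\diam\gamma_e\asymp r_e$, and descendants of generation $k$ have level $|x_e|+mk+O(1)$. For the same reason, two such descendants with disjoint arcs are at distance at least $c\lambda^{mk}r_e$. Hence $\gamma_e$ has \emph{bounded turning}, uniformly in $e$: the subarc $[\xi,\zeta]$ has diameter at most $C\theta(\xi,\zeta)$. The arcs of the other pieces are bi-Lipschitz images of these.

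A path in $X$ is always finite. It \emph{$a$-follows} an arc $J$ if it lies within distance $a$ of $J$, and its two ends are within $a$ of the two ends of $J$.

\begin{lemma}\label{follow}
Let $\gamma$ be an arc of bounded turning. Suppose a path lies within $a$ of $\gamma$, and its ends are within $a$ of $\xi,\zeta\in\gamma$. Then every subarc $J\subset[\xi,\zeta]$ is $Ca$-followed by a subpath.
\end{lemma}

\begin{proof}
Assign to each vertex a point of $\gamma$ within distance $a$, beginning with $\xi$ and ending with $\zeta$. By \eqref{basic}, consecutive points bound a subarc of diameter at most $Ca$. Stop at the first point at or beyond the far end of $J$, and start at the last earlier point at or before the near end.
\end{proof}

Write $e\succeq f$ if $g\gamma_f\subset\gamma_e$ for some symmetry $g$ defined near $\gamma_f$. This is a preorder, and pieces of the same kind are equivalent. Number its minimal equivalence classes $1,\dots,q$, and give all other pieces \emph{class $0$}.

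\begin{lemma}\label{class}
Every piece has a descendant of positive class, of bounded generation. Pieces of different positive classes have no common subarc. If $e$ has class $i\ge1$, so do its descendants, and the number of those of generation $k$ is comparable to $\lambda^{-d_imk}$, where $1\le d_i\le Q$.
\end{lemma}

\begin{proof}
Every subarc of $\gamma_e$ contains the arc of a descendant. With minimality, this gives all assertions except the count. For upright $e$, the number $N_e(k)$ of descendants is comparable to the covering number of $\gamma_e$ at scale $\lambda^{mk}r_e$. It depends only on the kind, and symmetries are bi-Lipschitz. So $N_e(k)\asymp N(k)$ for all $e$ of class $i$, and then $N(k+l)\asymp N(k)N(l)$. Fekete's lemma gives $N(k)\asymp\lambda^{-d_imk}$. Connectedness gives $d_i\ge1$, and \eqref{count} gives $d_i\le Q$.
\end{proof}

\section{Conductances}\label{sec:w}

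Fix a large $\Lambda\ge2$ and put $B_x=B_\Lambda(x)$. We require that $B_{\Lambda/2}(x)$ contain $\overline{\Co_{A_0}(x)}$. For upright $e$, we require that $B_{\Lambda/2}(x_e)$ contain $\gamma_e$ and all geodesics from the vertex of a descendant to the vertices of its children. By \eqref{basic} we may also require the following.
\begin{equation}\label{sub}
\begin{minipage}{0.85\textwidth}
A path of diameter at least $r_y$ through a vertex with ancestor $y$ has a subpath in $B_y$ of diameter at least $r_y$.
\end{minipage}
\end{equation}
Put
\[
s_0=2Q+2,\qquad b=s_0+1,\qquad \kappa=2b+2Q+1 .
\]
The conductances depend on a vector of rates $s=(s_1,\dots,s_q)$, with $s_i\in[d_i-\frac12,d_i]$, and on a large multiple $T$ of $m$. Put
\[
\eta=\lambda^T,\qquad \tau=3(\kappa+b)T .
\]
Until the end of Section \ref{sec:res}, \emph{constants $C,c$ do not depend on $T$ or $s$}, while $C_T$ may depend on $T$. We write $a\approx a'$ if $\eta^Ca\le a'\le\eta^{-C}a$.

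An \emph{itinerary} is a sequence of consecutive moves of two sorts.
\begin{itemize}
\item A \emph{step} along an edge costs $\kappa+b$.
\item A \emph{ride} goes from $x_e$ to $x_{e'}$, where $e'$ is a descendant of $e$ of generation $k\ge1$, and both have the same class $i\ge0$. It costs $(b-s_i)mk$ plus a \emph{fee} $\tau$. The fee is waived if the ride is the first move.
\end{itemize}
Its \emph{stops} are the ends of the moves and the vertices of the intermediate descendants in the rides.

A cheapest itinerary between two vertices is a quasi-geodesic, with constants independent of $T$ and $s$. Indeed, consecutive stops are at bounded $d$-distance, and passing from one to the next costs at least $1$. Two stops $z_j,z_k$ of the same ride satisfy $|j-k|\le d(z_j,z_k)$. For any other two, replacing the part between them by steps adds no fee, so $|j-k|\le(\kappa+b)d(z_j,z_k)$. By the Morse lemma, the set of stops is within Hausdorff $d$-distance $D_0$ of a geodesic.

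Let $D$ be a constant, fixed in the next proof. Let $c_v(x)$ be the least cost of an itinerary that starts within $d$-distance $D$ of $v$ and ends at $x$. Define
\[
W_v(x)=\lambda^{\,c_v(x)-b(|x|-|v|)},\qquad w=W_o .
\]
Call a piece $f$ \emph{available at $v$} if $d(x_f,v)\le D$. Let $\Sigma_v$ be the union of the arcs of the available pieces. Let $Y_v^j$ be the set of vertices of class $j$ descendants of available class $j$ pieces. We add to $Y_v^0$ all vertices within $d$-distance $D$ of $v$.

\begin{lemma}\label{W}
There are constants $D,T_0$ such that the following hold for large $T$. Constants may depend on $R$.
\begin{enumerate}
\item[(a)] $W_v(x)\asymp W_v(y)$ for adjacent $x,y$, and $w(y)\ge c\lambda^{\kappa(|y|-|x|)}w(x)$ for $y\in B_R(x)$. Also $W_v(x)\le\lambda^{-b(|x|-|v|)}$, and $\log W_v(x)$ is Lipschitz in $s$ with constant $Cd(v,x)$.
\item[(b)] Let $e$ be upright, and let $e'$ be a descendant of generation $k$ of the same class $i$. Then
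\[
W_{x_e}(x_{e'})\ge c\lambda^{-s_imk},\qquad w(x_{e'})\ge\eta^C\lambda^{-s_imk}w(x_e).
\]
\item[(c)] $W_v(x)\le CW_v(y)W_y(x)$ if $x\in B_y$ and $|y|\ge|v|+T_0$. For all $y$ and all $x\in B_R(y)$ we have $w(x)\approx w(y)W_y(x)$.
\item[(d)] If $y\in B_{3\Lambda}(v)$ and $n=|y|-|v|\le2T$, then
\[
W_v(y)\le C\max_{0\le j\le q}\lambda^{-s_jn+\kappa\, d(y,Y_v^j)} .
\]
\item[(e)] We have $w(gx)/w(x)\approx w(gv)/w(v)$ for $x\in B_R(v)$ in each of two cases: $g$ is an $A$-similarity at $v$, with $A\ge A(R)$; or $g$ is a symmetry defined near $\xi$, and $v$ lies in a neighborhood of $\xi$ that depends only on $g$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Appending steps or a ride gives (b) and the first sentence of (a). The rest of (a) holds because $0\le c_v(x)\le(\kappa+b)d(v,x)$, which also bounds the total length of the rides in a cheapest itinerary.

(c) Let $x\in B_y$, and let a cheapest itinerary for $c_v(x)$ start at $v'$. For Gromov products based at $y$, we have $(o|x)_y\le C_\Lambda$ and $(o|v')_y\ge T_0-D$. If $T_0-D>C_\Lambda+\delta$, then $(v'|x)_y\le C_\Lambda+\delta$. So some stop $z$ has $d(z,y)$ bounded in terms of $D_0,\Lambda,\delta$ alone. Let $D$ be this bound, and then fix $T_0$. Cut the itinerary at $z$. If this cuts a ride, the second part pays no fee for it. Hence
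\[
c_v(y)+c_y(x)\le c_v(x)+(\kappa+b)D,
\]
which is the first assertion. If $v=o$ and $x\in B_R(y)$, some stop is at bounded $d$-distance from $y$. Cutting and concatenating then give $|c_o(x)-c_o(y)-c_y(x)|\le\tau+C$.

(d) Steps alone cost at most $(\kappa+b)(2T+C)<\tau$, so a cheapest itinerary pays no fee. It consists of a ride of some class $j$ and length $l=mk\ge0$, followed by $l'\ge d(y,Y_v^j)$ steps. Since $l+l'\ge n-C$, its cost is at least $(b-s_j)(n-C)+\kappa l'$.

(e) The stops of a cheapest itinerary for $c_v(x)$ lie in $B_C(v)$. An $A$-similarity with $A$ large carries it to an itinerary of the same cost, and the same holds for the inverse. So $c_{gv}(gx)=c_v(x)$, and (c) applies. A similarity defined near $\xi$ restricts to an $A$-similarity at all $v$ close to $\xi$. For $g\in G$ we always have $c_{gv}(gx)=c_v(x)$, and we use \eqref{buse}.
\end{proof}

Different arcs may cross or overlap in complicated ways. The next lemma finds a place where they do not.

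\begin{lemma}\label{pure}
There is $\ep_0>0$ with the following property. Let $e$ be upright of class $i\ge1$, and $v=x_e$. There are a subarc $J\subset\gamma_e$ and a descendant $e^*$ of bounded generation, with $\gamma_{e^*}\subset J$ at distance at least $\ep_0r_e$ from the ends of $J$, such that the $\ep_0r_e$-neighborhood $U$ of $J$ satisfies
\[
U\cap\Sigma_v\subset\gamma_e,\qquad U\cap Y_v^j=\emptyset\quad(j\ne i).
\]
\end{lemma}

\begin{proof}
By finiteness up to similarity it suffices to treat one $e$. Start with $J=\gamma_e$. For each available $f$ in turn, shrink $J$ so that either $J\cap\gamma_f=\emptyset$ or $J\subset\gamma_f$. In the second case $f$ has class $i$ or $0$, by Lemma \ref{class}. If it has class $0$, shrink $J$ into the interior of the arc of a descendant of $f$ of positive class. Then the vertices of the class $0$ descendants of $f$ do not accumulate on $J$. Finally replace $J$ by a subarc of its interior. Now $J$ misses the closures of $\Sigma_v\setminus\gamma_e$ and of $Y_v^j$, $j\ne i$. Take any $e^*$ with arc in the interior of $J$.
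\end{proof}

\section{Moduli and the choice of rates}\label{sec:mod}

For a family $\PP$ of paths, a function $\rho\ge0$ on $X$ is \emph{admissible} if its sum over the vertex set of each path is at least $1$. Put
\[
\Mod_v\PP=\inf\Big\{\sum_xW_v(x)\rho(x)^2:\ \rho\text{ admissible}\Big\}.
\]
This is subadditive in $\PP$, and it does not decrease when paths are replaced by subpaths. For $E\subset X$, let $\PP[E]$ consist of the paths of $\PP$ that lie in $E$.

Let $\PP_v$ be the family of paths in $B_v$ of diameter at least $r_v$. For upright $e$, let $\QQ_e(\ep)$ be the family of paths that $\ep r_e$-follow $\gamma_e$. Define
\[
M[E]=\sup_v\Mod_v\PP_v[E],\qquad M_i[E]=\sup_e\Mod_{x_e}\QQ_e(\ep)[E],
\]
where $e$ ranges over upright pieces of class $i\ge1$. Put $M=M[X]$, and let $M_i^+$ be $M_i[X]$ with $2\ep$ in place of $\ep$.

Two small constants occur. The first, $\ep_1$, is fixed in Lemma \ref{rec}. We take it so small that paths in $\QQ_e(\ep_1)$ lie in $B_{x_e}$ and have diameter at least $cr_e$. The second, $\ep\le\ep_1/2$, is fixed in Section \ref{sec:res}. Neither depends on $T$ or $s$, and $T$ is chosen after them.

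\begin{lemma}\label{stray}
Fix $a>0$. Call a path in $B_v$ {\rm stray} if it has diameter at least $\eta^2r_v$ and contains a vertex $x$ with $\theta(x,\Sigma_v)>a\eta r_v$. For large $T$, the stray paths in $E$ have $\Mod_v$ at most $C\eta M[E]+C_T$, where $C$ depends on $a$.
\end{lemma}

\begin{proof}
The paths that contain a vertex of level less than $|v|+2T$ have modulus at most $C_T$: use the indicator of those vertices of $B_v$. For another stray path, let $y$ be an ancestor of $x$ of level $|v|+2T$. By \eqref{sub} the path has a subpath in $\PP_y$, and $\theta(y,\Sigma_v)\ge a\eta r_v/2$.

Suppose $z\in Y_v^j$ and $l=d(y,z)\le T$. Then $z\in B_{3\Lambda}(v)$ and $|z|\ge|v|+T$. So $z$ is the vertex of a late descendant of an available piece. For large $T$ this descendant is upright, uniformly in $v$ by finiteness up to similarity. Hence $\theta(z,\Sigma_v)\le Cr_z$, and \eqref{basic} gives $\theta(y,\Sigma_v)\le C\lambda^{-l}\eta^2r_v$. It follows that $d(y,Y_v^j)\ge T-C$ for all $j$.

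Lemma \ref{W}(d) now gives $W_v(y)\le C\eta^{\kappa-2b}$. There are at most $C\eta^{-2Q}$ vertices $y$, and $\kappa-2b-2Q=1$. Lemma \ref{W}(c) and subadditivity finish the proof.
\end{proof}

\begin{lemma}\label{cover}
For large $T$, we have $M[E]\le C\max_iM_i[E]+C\eta M[E]+C_T$.
\end{lemma}

\begin{proof}
We claim that for some constants $a,T_1$, every path in $\PP_v$ that stays within $ar_v$ of $\Sigma_v$ has a subpath in some $\QQ_e(\ep)$, where $e$ is upright of positive class and $T_0\le|x_e|-|v|\le T_1$. Only boundedly many pieces $e$ can occur, so the lemma then follows from Lemma \ref{W}(a),(c) and Lemma \ref{stray}.

By finiteness up to similarity we may fix $v$; this changes $\Lambda$, $\ep$ and the bound on the diameter by constant factors only. If the claim fails, there are paths $\pi_n$ that violate it with $a=1/n$ and $T_1=n$. A subsequence converges to a nondegenerate continuum $F\subset\Sigma_v$. Finitely many arcs cover $F$, so one of them, $\gamma_f$, contains a relatively open subset of $F$. Hence suitable subpaths of $\pi_n$ converge to a continuum in $\gamma_f$, with their ends converging to distinct points $\xi,\zeta$. Choose a late upright descendant $e$ of $f$, of positive class, with $\gamma_e\subset[\xi,\zeta]$. By Lemma \ref{follow}, $\pi_n$ has a subpath in $\QQ_e(\ep)$ for large $n$, a contradiction.
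\end{proof}

\begin{lemma}\label{rec}
There is $\ep_1>0$, independent of $\ep$, such that for large $T$ and every upright $e$ of class $i\ge1$,
\[
\Mod_{x_e}\QQ_e(\ep_1)[E]\le C\eta^{d_i-s_i}\max_{e'}\Mod_{x_{e'}}\QQ_{e'}(\ep)[E]+C\eta M[E]+C_T,
\]
where $e'$ ranges over the descendants of $e$ of generation $T/m$.
\end{lemma}

\begin{proof}
Put $v=x_e$ and take $J,e^*$ from Lemma \ref{pure}. Consider only those $e'$ that descend from $e^*$. Their number is $n\ge c\eta^{-d_i}$. By \eqref{basic}, $d(x_{e'},Y_v^j)\ge T-C$ for $j\ne i$. So Lemma \ref{W}(d) gives $W_v(x_{e'})\le C\eta^{-s_i}$.

Discard the stray paths, with $a$ a small multiple of $\ep$. Any other path in $\QQ_e(\ep_1)$ has a subpath that $C\ep_1r_e$-follows $J$. Take $\ep_1$ small compared with $\ep_0$. By Lemma \ref{pure}, this subpath stays within $a\eta r_e$ of $\gamma_e$. By bounded turning, its ends are within $a\eta r_e$ of points on opposite sides of $\gamma_{e^*}$. By Lemma \ref{follow} it has a subpath in $\QQ_{e'}(\ep)$ for \emph{each} $e'$.

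So the average of admissible functions for the $n$ families $\QQ_{e'}(\ep)[E]$ is admissible for these paths. The functions can be supported in the balls $B_{x_{e'}}$, which have bounded overlap. By Lemma \ref{W}(c), the modulus is at most $Cn^{-1}\eta^{-s_i}$ times the maximum in the statement.
\end{proof}

\begin{proposition}\label{tune}
For large $T$ and every $H\ge C_T$, there is a vector of rates $s$ such that
\[
M\le CH,\qquad M_i^+\ge H/6\quad(1\le i\le q).
\]
\end{proposition}

\begin{proof}
Let $E_L=\{x:|x|\le L\}$, and write $M^L,M_i^L$ for $M[E_L],M_i[E_L]$. These are finite continuous functions of $s$. For large $T$, Lemmas \ref{cover} and \ref{rec} give
\begin{gather}
M^L\le C\max_jM_j^L+C_T,\label{t1}\\
M_i^L\le\tfrac14\max_jM_j^L+C_T\qquad\text{if }s_i=d_i-\tfrac12.\label{t2}
\end{gather}
Suppose instead that $s_i=d_i$, and fix an upright $e$ of class $i$. Join the vertices of consecutive descendants of generation $k$ by geodesics. For large $k$ the resulting path $\pi_k$ lies in $\QQ_e(\ep)$. It has at most $C\lambda^{-d_imk}$ vertices, and $W_{x_e}\ge c\lambda^{-d_imk}$ on it. By Cauchy--Schwarz, an admissible function has energy at least $c$ on each $\pi_k$. These paths have bounded overlap. So $M_i^L>H$ for large $L$, whatever the other rates are.

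Apply Brouwer's theorem to the map that sends $s_i$ to the point of $[d_i-\frac12,d_i]$ nearest to $s_i+H-M_i^L(s)$. At a fixed point $s^L$, no coordinate is at its upper end. So for each $i$, either $M_i^L=H$, or $s_i=d_i-\frac12$ and $M_i^L\ge H$. If $H$ is large, \eqref{t2} shows that $\max_jM_j^L$ is not attained at a coordinate at its lower end. This maximum therefore equals $H$. Hence, at $s^L$,
\[
M_i^L=H\quad(1\le i\le q),\qquad M^L\le CH .
\]
Let $s^L\to s$ along a subsequence. Pointwise limits of optimal admissible functions are admissible for all paths, so Fatou's lemma gives $M\le CH$ at $s$.

It remains to bound $M_i^+$ at $s$ from below. Suppose $a=M_i^++1$ is finite. Let $e$ be upright of class $i$, put $v=x_e$, and let $\rho$ be admissible for $\QQ_e(2\ep)$, with energy at most $a$ at $s$. Let $\hat\rho(y)$ be the sum of $\rho$ over the vertices within a large fixed $d$-distance of $y$. Given $N$, there is $n\in[|v|+N,|v|+2N]$ with
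\[
\sum_{y\in X_n}W_v(y)\hat\rho(y)^2\le Ca/N .
\]
Let $\rho_y$ be optimal for $\Mod_y\PP_y[E_L]$ at $s^L$, and put
\[
\rho'=\rho\,1_{B_v\cap\{|x|<n\}}+\sum_{y\in X_n\cap B_{3\Lambda}(v)}\hat\rho(y)\rho_y .
\]
Take $\pi\in\QQ_e(\ep)[E_L]$. Replace each vertex of level at least $n$ by an ancestor $y\in X_n$, and join consecutive ancestors by geodesics, which have bounded length. For large $N$ the new path is in $\QQ_e(2\ep)$. By \eqref{sub}, the sum of $\rho_y$ over $\pi$ is at least $1$ for each such $y$. So $\rho'$ is admissible for $\QQ_e(\ep)[E_L]$.

By Lemma \ref{W}(a), for large $L$, independently of $e$, the values of $W_v$ at $s^L$ and at $s$ differ by a factor at most $2$ on $B_{3\Lambda}(v)\cap\{|x|\le|v|+2N\}$. By Lemma \ref{W}(c), the energy of $\rho'$ at $s^L$ is at most $4a+CHa/N$. This is at most $5a$ for large $N$. Thus $H=M_i^L\le5(M_i^++1)$.
\end{proof}

\section{The resistance estimate}\label{sec:res}

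For $u:X\to\mathbb R$, let $|\nabla u|(x)$ be the largest value of $|u(x)-u(y)|$ over the neighbors $y$ of $x$. Put
\[
\D(u;U)=\sum_{x\in X\cap U}w(x)|\nabla u|^2(x).
\]
Let $e$ be upright, let $\xi\in\gamma_e$, and let $(e_k)$ be a branch of descendants whose arcs contain $\xi$. The class changes at most once along the branch, and all rates are at least $\frac12$. So
\begin{equation}\label{grow}
w(x_{e_k})\ge\eta^C\lambda^{-mk/2}w(x_e).
\end{equation}
If $\D(u;B_{x_e})<\infty$, it follows that $u(x_{e_k})$ has a limit $u(\xi)$, and
\begin{equation}\label{ray}
w(x_e)|u(\xi)-u(x_e)|^2\le\eta^{-C}\D(u;B_{x_e}).
\end{equation}
The limit is the same along every sequence that tends to $\xi$ within bounded $d$-distance of a ray. Let $\Delta_eu$ be the absolute difference of the values at the two ends of $\gamma_e$, and define the resistances
\[
R(e)=\sup_u\frac{(\Delta_eu)^2}{\D(u;B_{x_e})},\qquad \bar R=\sup_ew(x_e)R(e).
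\]
The last supremum is over upright pieces of positive class. It is finite by \eqref{ray}. Write $\bar u(x)=u(p_x)$.

\begin{lemma}\label{PIX}
For every vertex $x$, whenever $\D(u;B_C(x))$ is finite,
\begin{align}
w(x)|\nabla\bar u|^2(x)&\le\eta^{-C}\bar R\,\D(u;B_C(x)),\label{pa}\\
w(x)|\bar u(x)-u(x)|^2&\le\eta^{-C}\D(u;B_C(x)).\label{pb}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{pb} follows from \eqref{ray}. By Proposition \ref{arcs}(iii), for \eqref{pa} it suffices to bound $\Delta_eu$ for upright $e$, and only class $0$ needs proof. Put $a^2=\D(u;B_C(x_e))/w(x_e)$. Divide $\gamma_e$ into the arcs of the first descendants of positive class, of generations $j\le k$, and the arcs of the class $0$ descendants of generation $k$. In generation $j$ there are at most $C\lambda^{-Qmj}$ of these pieces, and $w\ge\eta^C\lambda^{-s_0mj}w(x_e)$ at their vertices. As $s_0=2Q+2$, the definition of $\bar R$ and \eqref{ray} give
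\[
\Delta_eu\le\eta^{-C}a\Big(\bar R^{1/2}\sum_{j\le k}\lambda^{mj}+\lambda^{mk}\Big).
\]
Let $k\to\infty$.
\end{proof}

Functions of finite energy need not be continuous at the boundary. A path may therefore follow an arc on which $u$ is small, while $u$ stays large on the path. We need a crude bound for such paths.

\begin{lemma}\label{exc}
There is $C_0$ with the following property. Let $e$ be upright, and put $a=\D(u;B_{C_0}(x_e))/w(x_e)<\infty$. Suppose that $\bar Ra\le\eta^{C_0}$, and that $|u(\xi)|\le\frac18$ for some $\xi\in\gamma_e$. Then
\[
\Mod_{x_e}\QQ_e(\ep)\big[\{|u|>\tfrac13\}\big]\le\eta^{-C_0}(M\bar R+1)a .
\]
\end{lemma}

\begin{proof}
Choose $n=|x_e|+O(1)$ so that all paths in $\QQ_e(\ep_1)$ have diameter at least $\lambda^n$. Take $\ep$ so small that paths in $\QQ_e(\ep)$ use only levels at least $n$. By \eqref{grow} and \eqref{pb}, $\bar u(x_{e_k})\to u(\xi)$. Summing \eqref{pa} along the branch gives $|\bar u|\le\frac16$ on $X_n\cap B_{3\Lambda}(x_e)$, if $C_0$ is large.

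Among the vertices of $B_{3\Lambda}(x_e)$ of level at least $n$, let
\[
F_1=\{y:|\nabla\bar u|(y)\ge c(r_y/r_e)^{1/2}\},\qquad F_2=\{y:|u(y)-\bar u(y)|\ge\tfrac1{12}\}.
\]
If $c$ is small, each vertex of a path $\pi$ in our family lies in $F_2$ or has an ancestor in $F_1$. Let $\rho_y$ be optimal for $\Mod_y\PP_y$, and put
\[
\rho=\max\Big\{\sup_{y\in F_1}\frac{r_y}{r_e}\rho_y,\ \sup_{y\in F_2}\frac{r_y}{r_e}1_{\{y\}}\Big\}.
\]
Each vertex of $\pi$ thus lies in a ball $B_y$, with $y$ an ancestor of it, such that the sum of $\rho$ over $\pi\cap B_y$ is at least $r_y/r_e$. Select disjoint balls from these greedily, in order of decreasing size. Their enlargements by a fixed factor cover the edges of $\pi$, so their radii add up to at least $c\diam\pi\ge cr_e$. Hence $C\rho$ is admissible.

For $y\in F_1$, Lemma \ref{W}(c) and \eqref{pa} give
\[
\sum_xw(x)\rho_y(x)^2\le\eta^{-C}Mw(y)\le\eta^{-C}M\bar R\,\frac{r_e}{r_y}\,\D(u;B_C(y)).
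\]
For $y\in F_2$, \eqref{pb} gives $w(y)\le\eta^{-C}\D(u;B_C(y))$. Therefore
\[
\sum_xw(x)\rho(x)^2\le\eta^{-C}(M\bar R+1)\sum_y\frac{r_y}{r_e}\D(u;B_C(y)).
\]
The balls of one level have bounded overlap, so the last sum is at most $Caw(x_e)$. Finally, $W_{x_e}\approx w/w(x_e)$ on the support of $\rho$.
\end{proof}

The next proposition is the heart of the proof. It matters that the coefficient of $M$ is small, although $C_T$ is large.

\begin{proposition}\label{key}
If $\ep$ is small and $T$ is large, then for every $s$ with $M<\infty$ and $\bar R>0$ there is a class $i\ge1$ such that
\[
M_i^+\le C\eta M+C_T(1+1/\bar R).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an extremal potential.} Take a piece that attains half of the supremum $\bar R$. By \eqref{grow}, $\lambda^{-mk/2}R(f)$ is bounded over its descendants $f$, where $k$ is the generation of $f$. Choose $f$ attaining half of this second supremum, and let $i$ be its class. Then
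\[
w(x_f)R(f)\ge\eta^C\bar R,\qquad R(f')\le2\lambda^{mk/2}R(f)
\]
for every descendant $f'$ of $f$ of generation $k$. Choose $u$ with values $0$ and $1$ at the ends of $\gamma_f$, and with $\D(u;B_{x_f})\le2/R(f)$.

For $k\ge C$ we have $B_{x_{f'}}\subset B_{x_f}$, and hence $\Delta_{f'}u\le2\lambda^{mk/4}$. Summing over later generations, with \eqref{ray} to pass to the limit, we see that $u$ oscillates by at most $C\lambda^{mk/4}$ on $\gamma_{f'}$. So there are descendants $f_0,f_1$, of a generation \emph{independent of $T$ and $\ep$}, with
\[
|u|\le\tfrac18\ \text{ on }\gamma_{f_0},\qquad|1-u|\le\tfrac18\ \text{ on }\gamma_{f_1}.
\]

\emph{Step 2: transplanting it.} Let $e$ be any upright piece of class $i$. There is a symmetry $g$, defined near $\gamma_f$, with $g\gamma_f\subset\gamma_e$. There are finitely many upright pieces up to $A$-similarity. So we may take $g=hg_0h'$, where $h,h'$ are $A$-similarities with $A$ large, and $g_0$ belongs to a fixed finite list. Apply Lemma \ref{W}(e) to $h$ and $h'$, and to $g_0$ on finitely many balls covering its arc. We obtain a constant $\ep_2>0$ such that $\tilde u=u\circ g^{-1}$ and its gradient are defined on the $\ep_2r_e$-neighborhood $U$ of $g\gamma_f$, and
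\begin{equation}\label{trans}
\frac{\D(\tilde u;U)}{w(x_e)}\le\eta^{-C}\frac{\D(u;B_{x_f})}{w(x_f)}\le\frac{\eta^{-C}}{\bar R}.
\end{equation}
For $j=0,1$, choose a descendant $e_j$ of $e$, of bounded generation, with $\gamma_{e_j}\subset g\gamma_{f_j}$ and $|x_{e_j}|\ge|x_e|+T_0$.

None of these bounds depends on $\ep$. By Lemma \ref{follow}, we can now fix $\ep$ so small that each path in $\QQ_e(2\ep)$ has a subpath $\pi\subset U$, which in turn has subpaths $\pi_j\in\QQ_{e_j}(\ep_1)$ for $j=0,1$. Put $E_j=\{x\in U:|\tilde u(x)-j|>\frac13\}$. Either $\pi_j\subset E_j$ for some $j$, or $\tilde u$ oscillates by at least $\frac13$ on $\pi$. In the latter case $3|\nabla\tilde u|1_U$ is admissible. By \eqref{trans} and Lemma \ref{W}(a),(c),
\begin{equation}\label{k1}
\Mod_{x_e}\QQ_e(2\ep)\le\frac{C_T}{\bar R}+C\sum_{j=0,1}\Mod_{x_{e_j}}\QQ_{e_j}(\ep_1)[E_j].
\end{equation}

\emph{Step 3: the exceptional paths.} Apply Lemma \ref{rec} $N$ times. Since $s_i\le d_i$,
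\begin{equation}\label{k2}
\Mod_{x_{e_j}}\QQ_{e_j}(\ep_1)[E_j]\le C^N\Big(\eta M+C_T+\max_{e'}\Mod_{x_{e'}}\QQ_{e'}(\ep)[E_j]\Big),
\end{equation}
where $e'$ ranges over the descendants of $e_j$ of generation $NT/m$. For large $T$ we have $B_{C_0}(x_{e'})\subset U$. By \eqref{grow} and \eqref{trans},
\[
\D(\tilde u;U)/w(x_{e'})\le\eta^{N/2-C_1}/\bar R,
\]
where $C_1$ depends on neither $N$ nor $T$. Fix $N\ge2(C_0+C_1+1)$. Lemma \ref{exc}, applied to $e'$ and $\tilde u-j$, bounds the maximum in \eqref{k2} by $\eta(M+1/\bar R)$. As $N$ does not depend on $T$, the proposition follows from \eqref{k1} and \eqref{k2}.
\end{proof}

\begin{theorem}\label{main}
For a suitable $T$ and every large $H$, there is a vector of rates $s(H)$ for which $M\le CH$ and $\bar R\le C_T/H$.
\end{theorem}

\begin{proof}
Take $s$ from Proposition \ref{tune}. If $\bar R>0$, Proposition \ref{key} gives $H/6\le C\eta H+C_T(1+1/\bar R)$. Fix $T$ with $C\eta\le\frac1{12}$, and take $H$ large.
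\end{proof}

\section{Dirichlet forms on hyperbolic boundaries}\label{sec:df}

From now on $T$ is fixed, and constants may depend on it. Let $H\to\infty$ along a sequence with $s(H)\to s$. We write $w^H,\D^H$ for the objects defined by $s(H)$, and $w$ for the weight defined by $s$. Then $w^H\to w$ pointwise. The \emph{shadow} of $x$ is $Z_x=Z\cap B_{3\Lambda}(x)$.

\begin{lemma}\label{meas}
There are a doubling measure $\mu$ on $Z$ and $\alpha>0$ such that $\Psi(x)=\mu(Z_x)/w(x)$ satisfies
\begin{equation}\label{decay}
\Psi(y)\le C_R\lambda^{\alpha(|y|-|x|)}\Psi(x),\qquad y\in B_R(x).
\end{equation}
In the group case, $\mu$ can be taken $G$-quasi-invariant, with $\Psi(x)\asymp r_x^\beta$ for some $\beta>1$.
\end{lemma}

\begin{proof}
We adapt \cite{KRS}. For large $L$, that paper provides nested Borel partitions of $Z$ into cubes, where a cube of generation $k\ge1$ contains a ball of radius $\lambda^{Lk}/4$ and lies in the concentric ball of radius $2\lambda^{Lk}$. In the concentric ball of radius $\lambda^{Lk}/8$, choose the arc of an upright piece of positive class with $r_e\asymp\lambda^{Lk}$. Call the subcubes that meet this arc central. There are at least $c\lambda^{-L}$ of them.

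Give the cubes of generation $1$ equal masses. Give each non-central subcube the fraction $\lambda^{(\kappa+1)L}$ of the mass of its parent, and divide the rest equally among the central ones. By \eqref{count}, the rest is at least one half. Consider two nearby cubes of one generation. After their ancestors separate, all but boundedly many of the later ancestors are non-central. So their masses are comparable, and $\mu$ is doubling.

Attach to each cube of generation $k$ a nearest vertex of $X_{Lk}$. In passing to a central subcube, $w$ is multiplied by at least $c$, by \eqref{grow}. For any subcube it is multiplied by at least $c\lambda^{\kappa L}$. In both cases the ratio of mass to $w$ is multiplied by at most $C\lambda^L$, which is at most $\frac12$ for large $L$. This proves \eqref{decay}.

In the group case put $N_n=\sum_{y\in X_n}w(y)$. We claim that the sum of $w$ over $\Co_{A_0}(x)\cap X_{|x|+n}$ is comparable to $w(x)N_n$. By Lemma \ref{W}(e), it suffices to check finitely many $x$. The upper bound is then clear, as $N_{n+1}\asymp N_n$. For the lower bound, $G$ acts minimally on $Z$, so finitely many translates of $\Co_{A_0}(x)$ cover all but finitely many vertices. A fixed translation changes $|\cdot|$ and $\log w$ by bounded amounts, and the claim follows.

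Hence $N_{n+k}\asymp N_nN_k$, so $N_n\asymp\lambda^{-\beta n}$. Here $\beta\ge d_1+s_1>1$, by Lemmas \ref{class} and \ref{W}(b). A weak limit point $\mu$ of $\lambda^{\beta n}\sum_{y\in X_n}w(y)\delta_y$ satisfies $\mu(Z_x)\asymp w(x)r_x^\beta$. This formula shows that $\mu$ is doubling and quasi-invariant.
\end{proof}

By Lemma \ref{W}(a),(c), inequality \eqref{decay} holds uniformly for the weights $w^H$ with $H$ large, after halving $\alpha$. Let $f_x$ be the mean of $f$ on $Z_x$, and put
\[
V_x(f)=\frac1{\mu(Z_x)^2}\iint_{Z_x\times Z_x}|f(\xi)-f(\zeta)|^2\,d\mu\,d\mu,\qquad \E_n(f)=\sum_{x\in X_n}w(x)V_x(f).
\]
By linear connectivity and doubling, if $x,x'\in X_n$ are at bounded $d$-distance, then
\begin{equation}\label{means}
|f_x-f_{x'}|^2\le C\sum_{y\in X_n\cap B_C(x)}V_y(f).
\end{equation}
Choose, in a Borel way, a ray $(x_n(\xi))$ from $o$ to each $\xi\in Z$.

\begin{lemma}\label{tele}
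Let $\nu$ be a finite measure on $\widehat X$, and let $h:X\to\mathbb R$ satisfy $w(y)|\nabla h|^2(y)\le\nu(B_R(y))$. Then $h(x_n(\cdot))$ converges in $L^2(\mu)$ to a function $h_\infty$, and $w(x)V_x(h_\infty)\le C\nu(B_C(x))$. The conclusion on $Z_x$ uses the hypothesis only in $B_C(x)$. The same holds for $w^H$.
\end{lemma}

\begin{proof}
For $n\ge|x|$, bounded overlap and \eqref{decay} give
\[
\int_{Z_x}|h(x_{n+1})-h(x_n)|^2d\mu\le\sum_{y\in X_n\cap B_C(x)}\Psi(y)\nu(B_R(y))\le C\lambda^{\alpha(n-|x|)}\Psi(x)\nu(B_C(x)).
\]
Sum the square roots, and note that $d(x_{|x|}(\xi),x)\le C$ on $Z_x$.
\end{proof}

A \emph{good partition} of level $n$ is a family of functions $\psi_x\ge0$, $x\in X_n$, with sum $1$ on $Z$, such that $\psi_x$ vanishes off $Z_x$ and $\sup_k\E_k(\psi_x)\le Cw(x)$. Given one for each $n$, put $I_nf=\sum_{x\in X_n}f_x\psi_x$. These operators are uniformly bounded on $L^2$, and $I_nf\to f$ in $L^2$. Subtracting a constant on each shadow and using \eqref{means}, we get
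\begin{equation}\label{In}
\E_k(I_nf)\le C\E_n(f),\qquad k\ge n .
\end{equation}

\begin{proposition}\label{wm}
Good partitions exist at all levels, and for $f\in L^2(\mu)$,
\begin{equation}\label{wmono}
w(x)V_x(f)\le C\liminf_{n\to\infty}\sum_{y\in X_n\cap B_C(x)}w(y)V_y(f).
\end{equation}
\end{proposition}

\begin{proof}
If $\D^H(u;X)<\infty$, put $\Tr u=(\bar u)_\infty$. By \eqref{pa}, Theorem \ref{main} and Lemma \ref{tele},
\begin{equation}\label{tr}
w^H(x)V_x(\Tr u)\le CH^{-1}\D^H(u;B_C(x)).
\end{equation}
For $y\in X_n$, let $\rho_y$ be optimal for $\Mod_y\PP_y$ at $s(H)$. Let $\varphi_y(z)$ be the infimum of the sums of $\rho_y$ over paths from $z$ to $X\setminus B_y$, truncated at $1$. Then $\varphi_y$ vanishes off $B_y$, equals $1$ at vertices with ancestor $y$, and has $\D^H(\varphi_y;X)\le CHw^H(y)$. The functions
\[
\psi_y^H=\varphi_y\Big/\max\Big\{1,\sum_{y'\in X_n}\varphi_{y'}\Big\}
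\]
satisfy the same bound, and add up to $1$ on levels at least $n$. Pass to a subsequence so that each $\Tr\psi_y^H$ converges weakly in $L^2$ to some $\psi_y$. By \eqref{tr}, these limits form good partitions.

Now put $u=\sum_{y\in X_n}f_y\psi_y^H$, with $n\ge|x|$. The levels up to $n$ contribute to $\D^H(u;X)$ an amount bounded independently of $H$. By \eqref{means},
\[
\D^H(u;B_C(x))\le CH\sum_{y\in X_n\cap B_{C'}(x)}w^H(y)V_y(f)+C_{n,f}.
\]
Insert this in \eqref{tr} and let $H\to\infty$. By weak lower semicontinuity, $w(x)V_x(I_nf)$ is at most a constant times the sum in \eqref{wmono}. Let $n\to\infty$.
\end{proof}

Summing \eqref{wmono} over a level gives $\sup_n\E_n(f)\le C\liminf_n\E_n(f)$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and define
\[
\F=\{f\in L^2(\mu):\sup_n\E_n(f)<\infty\},\qquad \E^0(f)=\lim_{\mathcal U}\E_n(f).
\]
The quadratic form $\E^0$ is comparable to the lower semicontinuous functional $\sup_n\E_n$, so it is closed. It is Markovian and strongly local by its definition.

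For a ball $B$ of radius $r$ in $Z$, write $w(B)=w(x)$, where $x$ is a vertex with $r_x\asymp r$ and $\theta(x,B)\le Cr$. A \emph{cutoff} for $B$ is a function with values in $[0,1]$ that equals $1$ on $B$ and vanishes off $2B$.

\begin{proposition}\label{reg}
Every ball $B$ has a continuous cutoff of energy at most $Cw(B)$. The form $(\E^0,\F)$ is regular.
\end{proposition}

\begin{proof}
Let $j(f)$ be the supremum, over $\xi\in Z$, of the essential oscillation of $f$ at $\xi$. Sums of functions from a good partition give cutoffs that vary only in a prescribed annulus of $2B\setminus B$. Averaging over disjoint annuli gives, for each $a>0$, a cutoff with $j\le a$ and energy at most $C_aw(B)$. We first remove the dependence of the energy on $a$.

Take $0\le\varphi\le1$, equal to $1$ on $\frac43B$ and to $0$ off $\frac53B$, with $\E^0(\varphi)\le Cw(B)$. Call $y\in X_n$ bad if $V_y(\varphi)>a^2$. The bad vertices have total weight at most $Ca^{-2}w(B)$. By \eqref{means}, the oscillation of $I_n\varphi$ is at most $Ca$ at each point outside the union $O_n$ of the balls $B_C(y)$ with $y$ bad. Taking a maximum of the cutoffs just constructed, we get $\chi_n$ with
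\[
\chi_n=1\text{ on }O_n,\qquad j(\chi_n)\le a^2,\qquad \E^0(\chi_n)\le C_aw(B).
\]
For large $n$ it vanishes on $B$, and $\chi_n\to0$ in $L^2$ by \eqref{decay}. By Mazur's lemma, some convex combination $\chi=\sum t_n\chi_n$, with all $n$ large, has $\E^0(\chi)\le a^2w(B)$. Put
\[
\varphi^*=\Big(\sum t_nI_n\varphi-\chi/a\Big)^+ .
\]
By \eqref{In}, this is a cutoff for $B$ of energy at most $Cw(B)$. If the $t_n$ with $\xi\in O_n$ add up to at least $a$, then $\varphi^*$ vanishes near $\xi$. Otherwise its oscillation at $\xi$ is at most $Ca$. So $j(\varphi^*)\le Ca$. Normalizing such cutoffs gives good partitions with $j$ as small as we wish, and with a uniform constant.

Now suppose $f\in\F$ is bounded and $j(f)<a$. With these partitions, $\|I_nf-f\|_\infty\le a$ and $j(I_nf)<a/2$ for large $n$. By \eqref{In}, $I_nf\to f$ weakly in $\F$. So a convex combination $f'$ is as close to $f$ in $\F$ as we wish, with $\|f'-f\|_\infty\le a$ and $j(f')<a/2$. Iterate, starting from a cutoff with $j<\frac18$. The limit is continuous, lies uniformly within $\frac14$ of that cutoff, and has energy at most $Cw(B)$. Rescaling and truncating it gives a continuous cutoff.

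Thus continuous good partitions exist. For these, $I_nf\to f$ uniformly if $f\in C(Z)$, and weakly in $\F$ if $f\in\F$. This proves regularity.
\end{proof}

For $f,h\in\F\cap C(Z)$, the integrand of $2\E_n(f,fh)-\E_n(f^2,h)$ is $(h(\xi)+h(\zeta))|f(\xi)-f(\zeta)|^2$. So the energy measure $\Gamma^0(f)$ is the weak limit along $\mathcal U$ of $\sum_{x\in X_n}w(x)V_x(f)\delta_x$. By \eqref{wmono} and density,
\begin{equation}\label{PI}
w(x)V_x(f)\le C\,\Gamma^0(f)(B_C(x)),\qquad f\in\F .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thX}]
\emph{Step 1: heat kernel estimates.} For $\xi\ne\zeta$, put $\Psi(\xi,\zeta)=\Psi(x)$, where $r_x\asymp\theta(\xi,\zeta)$ and $\xi\in Z_x$. The values of $\Psi$ at adjacent vertices are comparable. With \eqref{decay}, this makes $\Psi(\cdot,\cdot)$ a quasi-metric, up to a bounded factor. For large $\beta$, $\Psi^{1/\beta}$ is therefore comparable to a metric $\theta_*$ \cite[Proposition 14.5]{He}. The same two properties show that $\theta_*$ is quasisymmetric to $\theta$, and that $Z_x$ lies between two concentric $\theta_*$-balls of radii comparable to $\Psi(x)^{1/\beta}$. In the group case we take $\theta_*=\theta$, with $\beta$ from Lemma \ref{meas}.

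The measure $\mu$ is doubling for $\theta_*$. Since $w(x)=\mu(Z_x)/\Psi(x)$, inequality \eqref{PI} is the Poincar\'e inequality of Theorem \ref{EB}. The capacity bound follows from Proposition \ref{reg}, after covering a $\theta_*$-ball by boundedly many smaller $\theta$-balls. So ${\rm HK}(\beta)$ holds, and $\E^0$ has finite index.

\emph{Step 2: symmetries are uniformly quasiconformal.} Let $g$ be a symmetry defined near every point of an open set $O$. Fix $\xi\in O$, take $v$ far out on a ray to $\xi$, and put $J_0=w(gv)/w(v)$. On $B_v$, the map $g$ multiplies $w$ by $J_0$ and $\theta$ by $r_{gv}/r_v$, up to factors independent of $g$. This follows from Lemma \ref{W}(e) and \eqref{buse}.

For $f\in\F\cap C_c(O)$, put $h(y)=f_{g^{-1}y}$ for $y$ near $g\xi$. By \eqref{PI}, the hypothesis of Lemma \ref{tele} holds there with $\nu=CJ_0\,g_*\Gamma^0(f)$. By continuity, $h_\infty=f\circ g^{-1}$. Sum the conclusion of that lemma over a level, and cover the support of $f$ by finitely many such neighborhoods. We get $f\circ g^{-1}\in\F$, and $\Gamma^0(f\circ g^{-1})\le CJ_0\,g_*\Gamma^0(f)$ near $g\xi$. The same applies to $g^{-1}$. Hence, on a neighborhood of $g\xi$ independent of $f$,
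\begin{equation}\label{qc}
C^{-1}J_0\,g_*\Gamma^0(f)\le\Gamma^0(f\circ g^{-1})\le CJ_0\,g_*\Gamma^0(f),
\end{equation}
with $C$ independent of $g$.

\emph{Step 3: an invariant conformal structure.} As in the Appendix, write $d\Gamma^0(f)=|df|_\xi^2\,d\nu$, where $df(\xi)$ lies in a finite-dimensional Hilbert space $T_\xi$. By Definition \ref{deft}(iii), countably many symmetries represent all germs of symmetries at points near which they are defined. By \eqref{qc}, they preserve the class of $\nu$. Also by \eqref{qc}, off an invariant null set, the rule $df\mapsto d(f\circ g^{-1})$ defines linear isomorphisms $T_\xi\to T_{g\xi}$. These respect composition, and each is within a uniform factor of a multiple of an isometry.

The inner products on $T_\xi$, modulo scalars, form a symmetric space of nonpositive curvature. The pull-backs of the inner products of the spaces $T_{g\xi}$, over all germs at $\xi$, form a uniformly bounded subset of it. As in \cite{Tu}, the circumcenter of this subset depends measurably on $\xi$, and each $g$ carries the circumcenter at $\xi$ to the one at $g\xi$. Represent it by the norm $\|\cdot\|_\xi$ with the same volume element as $|\cdot|_\xi$. Then $\|\cdot\|_\xi\asymp|\cdot|_\xi$ uniformly. Define
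\[
\E(f)=\int\|df\|_\xi^2\,d\nu,\qquad f\in\F .
\]
This form is comparable to $\E^0$, so it is closed and regular, and (i) holds. The chain rule, Leibniz rule and locality of $d$ show that it is Markovian and strongly local, with $d\Gamma(f)=\|df\|^2d\nu$. Since $\Gamma\asymp\Gamma^0$, Theorem \ref{EB} applies again and gives (ii).

For the new norms, each map $T_\xi\to T_{g\xi}$ is exactly a multiple of an isometry. Multiply the square of this multiple by the density of $(g^{-1})_*\nu$ with respect to $\nu$. The product $J_g$ satisfies \eqref{conf}. By \eqref{qc}, it has a version with $J_g(\xi)\asymp J_0$. This is (iii).
\end{proof}

\section{Examples: groups and IFSs}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thG}]
Every vertex of the Cayley graph is within a bounded distance of a ray from $o$, and $\partial G$ is linearly connected by Bonk and Kleiner \cite{BoK}. Conditions (i)--(iii) of Definition \ref{deft} are clear. Condition (iv) is Cannon's argument \cite{Ca}, which we recall.

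Put $F_x(y)=|xy|-|x|$, so that $x^{-1}\Co_A(x)=\{y:|y|-F_x(y)\le2A\}$. If $|y|-F_x(y)\le2A+2$, a geodesic from $o$ to $xy$ passes within $d$-distance $N=N(A)$ of $x$. Hence
\[
F_x(y)=\min_{|z|\le N}\big(F_x(z)+d(z,y)\big).
\]
Along a geodesic from the identity, $|y|-F_x(y)$ increases by $0$, $1$ or $2$ at each step. By induction, the restriction of $F_x$ to $\{|z|\le N\}$ determines the set $x^{-1}\Co_A(x)$ and the values of $F_x$ on it. There are finitely many such restrictions.

Now apply Theorem \ref{thX}. In its proof we took $\theta_*=\theta$ in the group case, with the quasi-invariant measure of Lemma \ref{meas}.
\end{proof}

Let $S_1,\dots,S_N$ be similitudes of $\mathbb R^d$ whose ratios are positive integer powers of a number $r<1$, and let $K$ be the attractor. Let $X_0$ consist of the identity. For $n\ge1$, let $X_n$ be the set of maps $S_{j_1}\cdots S_{j_k}$, where $k$ is the first index at which the ratio of the composition is at most $r^n$. Equal maps are identified. We say that the IFS is of \emph{finite type} (compare \cite{NW}) if, for every $R$, the set
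\[
\{S^{-1}S':\ S,S'\in X_n,\ {\rm dist}(S(K),S'(K))\le Rr^n,\ n\ge0\}
\]
is finite. For example, this holds for $S_j(\xi)=(\xi+b_j)/k$ with an integer $k\ge2$ and arbitrary $b_j\in\mathbb Z^d$, since the maps $S^{-1}S'$ are then translations by bounded integer vectors.

\begin{proof}[Proof of Theorem \ref{thK}]
Let $X$ be the disjoint union of the $X_n$. Join the map of a word in $X_n$ to the maps of its continuations in $X_{n+1}$. Join distinct $S,S'\in X_n$ if ${\rm dist}(S(K),S'(K))\le r^n$. By \cite[Theorem 4.5]{KLW}, this augmented graph is hyperbolic, and its boundary is $K$, with $\theta$ comparable to a power of the Euclidean metric. Finite type gives bounded degree.

As similarities take the maps $(S,n)\mapsto(gS,n+k)$, where $g$ is a similitude of ratio $r^k$, restricted to sets on which they are $d$-isometries into $X$. Conditions (i)--(iii) of Definition \ref{deft} are clear. All geodesics between points of $\Co_A(x)$ lie among the descendants of boundedly many nearby vertices of level $|x|-A'$, for some $A'=A'(A)$. Up to similitudes, these vertices have finitely many configurations, and a configuration determines the graph of its descendants. This gives (iv).

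By finite type, disjoint cells $S(K)$, $S\in X_n$, are at distance at least $cr^n$. So two points closer than $cr^n$ lie in intersecting cells, whose union is connected. Hence $K$ is linearly connected, and Theorem \ref{thX} applies.

Finally, suppose $S_j(\xi)$ lies in no $S_i(K)$ with $i\ne j$. Then all vertices close to $S_j(\xi)$ come from words that begin with $j$. So $S_j$ induces a similarity defined near $\xi$.
\end{proof}

\section{Appendix: Dirichlet forms and heat kernels}

Let $(Z,\theta)$ be a compact metric space with a doubling measure $\mu$. Let $(\E,\F)$ be a strongly local regular Dirichlet form on $L^2(Z,\mu)$; see \cite{FOT}. Its energy measures are determined by $\int h\,d\Gamma(f)=\E(f,fh)-\frac12\E(f^2,h)$ for $f,h\in\F\cap C(Z)$.

There is a finite measure $\nu$, minimal with respect to absolute continuity, that dominates all energy measures \cite{Hi}. The densities $d\Gamma(f,h)/d\nu$, for $f,h$ in a countable dense set, define a measurable field of Hilbert spaces $T_\xi$. These are spanned by vectors $df(\xi)$ with $d\Gamma(f,h)=\langle df,dh\rangle_\xi\,d\nu$. The essential supremum of $\dim T_\xi$ is the \emph{index}. By \cite{Hi} it equals the martingale dimension.

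\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{E}}; see also {\cite[Theorem 5.7]{EM}}]\label{EB}
Let $\beta>1$. Suppose that for every ball $B$ of radius $r$ and every $f\in\F$,
\[
\int_B|f-f_B|^2\,d\mu\le Cr^\beta\,\Gamma(f)(CB),
\]
and that $B$ has a continuous cutoff $\varphi\in\F$ with $\E(\varphi)\le C\mu(B)r^{-\beta}$. Then ${\rm HK}(\beta)$ and the parabolic and elliptic Harnack inequalities hold, and the index is finite.
\end{theorem}

\end{document}
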